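# Tunneling into the Jain states near half filling: line shape and onset energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-energy one-electron Green's function of the quantized Hall states $\nu=p/(2p+1)$ at large $p$, within composite-fermion theory with Coulomb interactions. Bosonizing each cyclotron orbit makes the tunneling action quadratic even though the injected flux is not small. This gives $-\ln G\simeq\Lambda F(\omega_c\tau)$ with $F$ in closed form, where $\omega_c$ is the activation gap and $\Lambda=(\omega_0/\omega_c)^{1/2}$. The law $e^{-\omega_0/\omega}$ of He, Platzman, and Halperin is its short-time limit. The spectral weight turns on abruptly at $E_*=(2/\pi)\sqrt{\omega_0\omega_c}$, with weight $e^{-2.06\Lambda}$. Up to a logarithm, $E_*$ falls as $p^{-1/2}$, far below the threshold expected from $2p+1$ separate quasiparticles. At $\nu=1/2$ on a sphere, the onset falls as $N^{-1/4}$.

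---

An electron that tunnels into a partly filled Landau level arrives as a compact charge, and the magnetic field hinders its spreading. The resulting suppression of the low-bias current was seen in GaAs structures [1]. Scanning probes now resolve the spectra of individual fractional Hall states in graphene [2].

He, Platzman, and Halperin (HPH) [3] combined a second-order linked-cluster expansion with the composite-fermion theory of $\nu=1/2$ [4] and predicted a spectral weight $e^{-\omega_0/\omega}$. Instanton and hydrodynamic treatments give the same form [5,6]. For the neighboring Jain states, HPH left the low-energy crossover undetermined. They argued that the threshold should lie near the energy of $2p+1$ separated quasiparticles and depend only weakly on $p$.

Later work on these states has been largely numerical. At small $p$ the electron appears as a bound complex of composite fermions [7], and quasiparticles can form molecules [8]. Closest to our problem is Ref. [9], a numerical study of the shake-up spectrum of a quantum dot coupled to Jain states in the random-phase approximation (RPA). It found a threshold weight that decreases toward half filling. We know of no analytic result for the onset energy, its weight, or the line shape at large $p$.

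In this paper we obtain all three. We first show why the action is Gaussian, then evaluate it in the limit $p\to\infty$, and finally check the approximations on the solution.

Let $A_\pm(\omega)$ be the spectral weights for adding and removing an electron, with energies measured from the middle of the charge gap. For two distant layers,

$$
I(V)\propto\int_0^{eV}d\omega\,A_+(\omega)A_-(eV-\omega),\qquad
G_\pm(\tau)=\int_0^\infty d\omega\,A_\pm(\omega)e^{-\omega\tau}. \tag{1}
$$

We set $\hbar=1$ and absorb the dielectric constant into $e^2$, so that $V_q=2\pi e^2/q$. We allow any even number $\phi$ of attached flux quanta, with $\nu=p/(\phi p+1)$. The composite fermions see a field $B^*=1/[(\phi p+1)l_c^2]$ and have $k_F\simeq(2/\phi)^{1/2}/l_c$. Their cyclotron radius is $R_c=k_F/B^*$ and their level spacing is $\omega_c=B^*/m^*$. Define

$$
\beta=\frac{e^2}{\phi^2k_F},\qquad \omega_0=\frac{\pi e^4}{8\beta},\qquad
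R=\sqrt{\frac{\beta}{\omega_c}},\qquad \Lambda=\sqrt{\frac{\omega_0}{\omega_c}} . \tag{2}
$$

For $\phi=2$, $\omega_0=\pi e^2/2l_c$. The mass grows as $m^*\simeq\ln(\phi p+1)/2\pi\beta$ [10]. Hence $\Lambda\sim k_FR$ and $R_c/R=k_FR/m^*\beta$ both diverge with $p$.

A simple estimate shows why $R$ is the relevant length. Spread the added charge, with its $\phi$ flux quanta, over a radius $r\ll R_c$. An orbit that misses this lump encloses a whole number of extra quanta, so its spectrum is unchanged. Only the $2k_Fr$ orbits that cross the lump are disturbed, each at a cost of order $\omega_c$. The total energy, of order $e^2/r+\omega_ck_Fr$, is smallest at $r\sim R$, where it is of order $\sqrt{\omega_0\omega_c}$.

The quantitative calculation rests on two assumptions that are standard in composite-fermion theory.

1. The ground state is the clean Jain state, with $p$ filled levels spaced by $\omega_c$.
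2. The exponent of $G$ is given by the saddle point of the gauge field, and fluctuations about it only renormalize $m^*$. The residual coupling is $1/m^*\beta\sim1/\ln p$.

Our results are therefore leading asymptotics within that theory, not theorems about the microscopic Hamiltonian. We do not assume linear response to the injected charge.

The electron operator creates one fermion and a point flux $2\pi\phi$ [5]. The added fermion affects a single orbit and can be dropped at order $\Lambda$. Let $b$ be the deviation of the statistical magnetic field, so that the excess electron density is $b/2\pi\phi$. Put $j=\delta^2(\mathbf r)$ for $0<t<\tau$ and $j=0$ otherwise.

A point flux of $\phi$ quanta is a singular gauge transformation. After undoing it, the fermions move in the field $\tilde b=\nabla\times\tilde{\mathbf a}=b-2\pi\phi j$. Thus $G_+\simeq e^{-C}$, where $C$ is the minimum of

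$$
S=S_F[\tilde{\mathbf a}]+\frac12\int dt\int\frac{d^2q}{(2\pi)^2}\,V_q\left|\frac{\tilde b}{2\pi\phi}+j\right|^2 \tag{3}
$$

and $e^{-S_F}$ is the fermion determinant. Terms linear in the total flux are absorbed in the chemical potential. The scalar gauge potential is considered below.

The fermions acquire phases of order $2\pi$ from $\tilde{\mathbf a}$, so one cannot simply expand $S_F$ in the field. However, a circularly symmetric field conserves angular momentum $M$, and the determinant factorizes over $M$. Near the Fermi level, the states of given $M$ are waves running around one cyclotron orbit. If the displacement of that orbit is neglected, they form a chiral fermion on a ring with angle $\theta$, threaded by the vector potential along the orbit.

For this problem bosonization is an identity, whatever the size of the phase:

$$
H_{\rm orb}=\frac{\omega_c}{2}\sum_{n=-\infty}^{\infty}(\rho_n-x_n)^\dagger(\rho_n-x_n),\qquad
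x_n=\frac1{2\pi}\oint d\mathbf l\cdot\tilde{\mathbf a}\,e^{-in\theta}. \tag{4}
$$

Here $[\rho_n,\rho_{n'}]=n\,\delta_{n+n',0}$, and a constant has been dropped. The conserved excess particle number is $\rho_0=0$. The $|x_n|^2$ terms are fixed by gauge invariance: a static $x_{n\neq0}$ can be gauged away, and a unit shift of $x_0$ can be undone by a unit shift of $\rho_0$. Such channel decompositions are known from the x-ray edge and monopole problems [11] and from ordinary Fermi liquids in weak fields [12].

Each $n>0$ in Eq. (4) is a displaced oscillator of frequency $n\omega_c$. Integrating it out gives $\omega_c|x_n(\omega)|^2(-i\omega)/(n\omega_c-i\omega)$ at each frequency. The part odd in $\omega$ cancels in the sum over orbits. Including $n=0$, we are left with

$$
S_{\rm orb}=\frac{\omega_c}{2}\sum_n\int\frac{d\omega}{2\pi}\,\frac{\omega^2}{\omega^2+n^2\omega_c^2}\,|x_n(\omega)|^2 . \tag{5}
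$$

There are $B^*/2\pi$ orbits per unit area. A transverse plane wave gives $|x_n|=R_c|J_n'(X)\,\tilde a_q|$, where $X=qR_c$. With $u=|\omega|/\omega_c$, the sum over orbits is

$$
S_F=\frac12\int\frac{d^2q\,d\omega}{(2\pi)^3}\,\frac{k_F\omega_c}{2\pi q}\,\Gamma(X,u)\,|\tilde a|^2,\qquad
\Gamma=X\sum_nJ_n'(X)^2\frac{u^2}{u^2+n^2}. \tag{6}
$$

This is the familiar semiclassical RPA kernel [13]. The derivation shows that it also holds at phases of order $2\pi$.

The action (3) is now strictly convex. In terms of $k=qR$, its two terms are in the ratio $\Gamma/k^2$. The minimizing density is $\Gamma j/(\Gamma+k^2)$, and each mode contributes $\tfrac12V_q|j|^2\,\Gamma/(\Gamma+k^2)$. Using $|j(\omega)|^2=2(1-\cos\omega\tau)/\omega^2$ and $s=\omega_c\tau$, we find

$$
C=\frac{2^{3/2}\Lambda}{\pi^{3/2}}\int_0^\infty du\,\frac{1-\cos us}{u^2}\int_0^\infty dk\,\frac{\Gamma(kR_c/R,u)}{\Gamma(kR_c/R,u)+k^2}. \tag{7}
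$$

The result is even in the injected charge, so it also describes $G_-$.

We now take $p\to\infty$ at fixed $s$. At fixed $n$ and large $X$,

$$
XJ_n'(X)^2=\frac{1-(-1)^n\sin2X}{\pi}+o(1).
$$

Moreover, $XJ_n'(X)^2\le c$ uniformly in $n$ and $X$. To see this, write $J_n'=(2\pi)^{-1}\int i\sin\theta\,e^{i(X\sin\theta-n\theta)}d\theta$. By van der Corput's lemma, the piece $|\sin\theta|\sim2^{-i}$ contributes $O(2^{-i/2}X^{-1/2})$, which is summable in $i$. We may therefore take the limit term by term:

$$
\Gamma=u\,\frac{\cosh\pi u-\sin2X}{\sinh\pi u}+o(1). \tag{8}
$$

The same bound gives $\Gamma\le c\pi u\coth\pi u$, which supplies an integrable majorant for Eq. (7).

Since $R_c/R\to\infty$, the Riemann–Lebesgue lemma replaces the rapid phase $2X$ by an independent uniform angle $\varphi$. The $k$ integral then equals $(\pi/2)\langle\Gamma^{1/2}\rangle_\varphi$, and this average is Laplace's integral for a Legendre function. We arrive at our central result:

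$$
-\ln G_\pm(\tau)=\Lambda\,[F(\omega_c\tau)+o(1)],\qquad
F(s)=\sqrt{\frac2\pi}\int_0^\infty du\,\frac{1-\cos us}{u^{3/2}}\,P_{1/2}(\coth\pi u). \tag{9}
$$

No adjustable parameter appears once the gap $\omega_c$ is known.

To display the short-time behavior, put $z=e^{-2\pi u}$. Then $\Gamma/u=|1-z^{1/2}e^{i\varphi}|^2/(1-z)$, and Parseval's identity gives

$$
P_{1/2}(\coth\pi u)=(1-z)^{-1/2}\sum_{i\ge0}\binom{1/2}{i}^2z^i\equiv\sum_{n\ge0}g_nz^n=1+\tfrac34z+\tfrac{33}{64}z^2+\cdots .
$$

Integrating term by term,

$$
F(s)=2\sqrt s+2^{3/2}\sum_{n\ge1}g_n\left[{\rm Re}\sqrt{2\pi n+is}-\sqrt{2\pi n}\right]
=2\sqrt s+c_2s^2+O(s^4), \tag{10}
$$

with $c_2=(8\pi^{3/2})^{-1}\sum_{n\ge1}g_nn^{-3/2}\approx0.027$.

The first term gives $C=2\sqrt{\omega_0\tau}$, the HPH result. Higher orders in the injected charge thus leave their coefficient unchanged. (The preprint of Ref. [5] quotes twice this $\omega_0$. The double integral in its Eq. (18) equals $\pi\sqrt{2\pi}$, which gives the HPH value.) The $n$th correction in Eq. (10) comes from fermions that return after $n$ cyclotron periods.

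At long times we need the kernel at small $u$. In terms of the complete elliptic integral ${\rm E}$ of modulus ${\rm sech}(\pi u/2)$,

$$
\sqrt u\,P_{1/2}(\coth\pi u)=\frac2\pi\Big[u\coth\frac{\pi u}2\Big]^{1/2}{\rm E}
=h_0\Big[1+\frac{\pi^2u^2}{8}\ln\frac1u+O(u^2)\Big],\qquad h_0=\Big(\frac2\pi\Big)^{3/2}.
$$

The constant $h_0$ gives a term linear in $s$. The remainder

$$
h(u)=\frac{\sqrt u\,P_{1/2}(\coth\pi u)-h_0}{u^2}
$$

is integrable, and its logarithm at $u=0$ has cosine transform $\pi^3h_0/16s$. Therefore

$$
F(s)=\frac2\pi s+\kappa-\frac{\pi}{4s}+o(s^{-1}),\qquad \kappa=\sqrt{\frac2\pi}\int_0^\infty h(u)\,du . \tag{11}
$$

The constant $\kappa$ follows by continuing the Mellin transform of $\sum_{n\ge1}g_ne^{-2\pi nu}$ to the point $-1/2$. With $g_n\sqrt n\to4\pi^{-3/2}$ and $\zeta(0)=-1/2$,

$$
\kappa=\frac8\pi-4\sqrt\pi\sum_{n\ge1}\left(g_n\sqrt n-4\pi^{-3/2}\right)\approx2.06 . \tag{12}
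$$

The first five terms of the sum are $0.0317$, $0.0109$, $0.0056$, $0.0035$ and $0.0024$. The $n^{-2}\ln n$ tail adds about $0.014$.

We next invert the Laplace transform. Write $w=\omega/\sqrt{\omega_0\omega_c}$, so that $\omega\tau=\Lambda ws$, and let $\mathcal N(\omega)=\int_0^\omega A_\pm$. The function $F$ is analytic for $s>0$. It is concave because $\ln G$ is convex, and $F'$ decreases from $\infty$ to $2/\pi$.

Positivity of $A_\pm$ gives $\mathcal N\le e^{\omega\tau}G(\tau)$ for every $\tau$. For the reverse bound, consider the probability distribution $A_\pm e^{-\omega\tau}/G$. It satisfies $\Lambda^{-1}\ln\langle e^{\Lambda tw}\rangle\to F(s)-F(s-t)$ for $|t|<s$. By Chebyshev's inequality it concentrates at $w=F'(s)$, so the upper bound is attained in the exponent. Hence

$$
-\frac{\ln\mathcal N(\omega)}{\Lambda}\longrightarrow
\begin{cases}
\Phi(w)\equiv\max_{s>0}\,[F(s)-ws], & w>2/\pi,\\[2pt]
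+\infty, & w<2/\pi .
\end{cases} \tag{13}
$$

Equations (10) and (11) give the two ends of the line shape:

$$
\Phi=\frac1w+\frac{c_2}{w^4}+O(w^{-7})\quad(w\gg1),\qquad
\Phi\simeq\kappa-\sqrt{\pi w-2}\quad(w\to2/\pi^+). \tag{14}
$$

The HPH law therefore holds for $\omega\gg\sqrt{\omega_0\omega_c}$, with a relative correction of order $w^{-3}$. The spectrum begins with a step at

$$
E_*=\frac2\pi\sqrt{\omega_0\omega_c},\qquad\text{of weight}\qquad Z=e^{-\kappa\Lambda+o(\Lambda)} . \tag{15}
$$

For two identical layers, the current integrated over bias has exponent $2\Lambda\Phi(eV/2\sqrt{\omega_0\omega_c})$. It turns on at $eV=2E_*$.

For $\phi=2$, the asymptotic gap of Ref. [10] gives

$$
\Lambda\simeq\sqrt{(2p+1)\ln(2p+1)},\qquad E_*\simeq\frac{e^2}{l_c\Lambda}. \tag{16}
$$

Separated quasiparticles would cost $(2p+1)\omega_c/2\simeq\pi e^2/[4l_c\ln(2p+1)]$. The ratio of $E_*$ to this energy is $(4/\pi)[\ln(2p+1)/(2p+1)]^{1/2}$, which tends to zero. The threshold estimate of HPH thus fails at large $p$, because the quasiparticles bind.

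The bound object can be read off from the static saddle point. Its density is $\Gamma/(\Gamma+k^2)$ with $\Gamma=(1-\sin2qR_c)/\pi$. The phase average, $1-k/\sqrt{k^2+2/\pi}$, is a core of radius $R$ that carries the full charge. The oscillating part describes rings at radii $2R_c,4R_c,\dots$, the first of which has width $R$ and field $b\sim R^{-2}(R/R_c)^{1/2}$. The rings lie where orbits through the core turn around. Without them the coefficient in Eq. (15) would be $1/\sqrt2$ instead of $2/\pi$.

The energy $E_*$ is not the absolute edge of the spectrum. A single flux quantum is also a gauge transformation, and by Eq. (7) a lump built on it costs $E_*/\phi^2$. Take $\phi$ such lumps far apart, with a few quasiparticles and excitons to fix the charge and angular momentum. This state has energy $E_*/\phi+O(\omega_c)$. Reaching it requires fermions to change orbits, which Eq. (4) excludes. Equation (13) says that the weight of such states is smaller than $e^{-K\Lambda}$ for every fixed $K$. We have not calculated this weight or the width of the resonance at $E_*$.

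Three checks on the solution remain. The first concerns the neglected displacement of the orbits. The radial momentum is $[k_F^2-(M/r-B^*r/2-a_\theta)^2]^{1/2}$, so a turning point moves by

$$
\delta r\sim \frac{a_\theta}{|\partial_r(M/r-B^*r/2)|}.
$$

In the core, $a_\theta\sim1/R$ and the denominator is $k_F/R$, so $\delta r\sim1/k_F$. On the rings, $a_\theta\sim(RR_c)^{-1/2}$ and the denominator is $k_F/R_c$, so $\delta r\sim k_F^{-1}(R_c/R)^{1/2}$. A change of energy by $\omega_c$ moves a turning point by at most of order $1/k_F$. In every case $\delta r/R=O(\Lambda^{-1/2})$. Just after injection the core has radius $(\beta t)^{1/2}$, and the approximation fails only while this is of order $l_c$. That interval contributes $O(1)$ to $C$.

The second check concerns the scalar potential $a_0$. Coupling it to the $\rho_n$ in Eq. (4) gives, at large $X$ and fixed $u$,

$$
K_{00}=\frac{m^*}{2\pi}\Big[1-\sum_n\frac{u^2J_n^2}{u^2+n^2}\Big]\simeq\frac{m^*}{2\pi},\qquad
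|K_{0T}|=\frac{k_F}{2\pi}\Big|\sum_n\frac{u^2J_nJ_n'}{u^2+n^2}\Big|=O\Big(\frac{k_F}{X}\Big).
$$

Eliminating $a_0$, with the Chern–Simons term included, adds $|K_{0T}\tilde a+b/2\pi\phi|^2/2K_{00}$ to the action. This changes $\Gamma$ by $O(1/X)$ and $V_q$ by a constant, and both changes are negligible at $q\sim1/R$. The region $X\lesssim1$ contributes at most of order $e^2\tau/R_c\ll\Lambda$.

The third check is that the mass in Eq. (4) is the one that sets the activation gap. This is not automatic, since smooth deformations of the Fermi surface do not feel the divergent mass [10,14]. In the kinetic equation of Ref. [14], the angular harmonic $l$ precesses with mass

$$
m_l=m\Big[1+\int\frac{d\theta}{2\pi}f(\theta)(1-\cos l\theta)\Big].
$$

Here $f\propto1/|\theta|$ down to an angle $\theta_0$, which is of order $1/k_FR$ at frequency $\omega_c$. Our solution deforms the Fermi surface as $e^{iX\sin\theta}$, so it involves $l\sim R_c/R\sim1/(\theta_0\ln p)$. Hence $m_l/m^*=1+O(\ln\ln p/\ln p)$. This estimate supports the second assumption, but it shows that the limit is approached slowly.

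The logarithms are absent for $V_q\propto q^{-\eta}$ with $1<\eta<2$, where the mass is finite. The $k$ integral in Eq. (7) then becomes $\int dk\,k^{1-\eta}\,\Gamma/(\Gamma+k^{3-\eta})$. The kernel $P_{1/2}$ is replaced by $P_\alpha$, and $E_*\propto\omega_c^\alpha$, with $\alpha=(2-\eta)/(3-\eta)$.

The method also applies at $\nu=1/2$ itself, for filled shells on a sphere of radius $L$. There are $2k_FL$ orbits, which are great circles traversed at frequency $\Omega=k_F/m^*L$. Consider a flux of angular momentum $\ell=qL\gg1$. Averaging over orbits is equivalent to averaging over its $2\ell+1$ components, and $x_n$ is proportional to $\partial_\theta Y_{\ell n}$ on the equator. The square of this derivative vanishes for even $\ell+n$ and tends to $\ell^2/\pi^2$ for odd $\ell+n$. With $\Omega$ in place of $\omega_c$, Eq. (6) becomes

$$
\Gamma=\frac2\pi\sum_{n+\ell\ {\rm odd}}\frac{u^2}{u^2+n^2}=
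\begin{cases}u\coth(\pi u/2),&\ell\ \text{odd},\\ u\tanh(\pi u/2),&\ell\ \text{even}.\end{cases}
$$

Averaging $\Gamma^{1/2}$ over the two parities replaces $P_{1/2}(\coth\pi u)$ in Eq. (9) by $(1-e^{-2\pi u})^{-1/2}$. The long-time slope of $F$ is then $1/2$, so

$$
E_*^{\rm sphere}=\tfrac12\sqrt{\omega_0\Omega}\ \propto\ (N\ln^2\!N)^{-1/4}. \tag{17}
$$

The HPH form can appear in a finite system only well above this energy. The very slow decrease with $N$ makes that form hard to see by exact diagonalization.

For comparison with experiment, Eq. (15) relates two separately measurable energies. At $\phi=2$ it reads

$$
E_*^2=\frac2\pi\,\frac{e^2}{l_c}\,\omega_c ,
$$

so the tunneling onset should follow the square root of the activation gap along the Jain sequence. This requires a temperature well below $\omega_c$ and screening layers much farther away than $R$.

With the usual estimate $\omega_c\approx0.3e^2/[(2p+1)l_c]$, $E_*$ drops below $(2p+1)\omega_c/2$ near $p=4$. At $\nu=1/3$ the formula gives $2E_*\approx0.5e^2/l_c$, equal to the peak voltage extrapolated in Ref. [3]. That agreement may be accidental. The case $p=1$ is far from asymptotic, and the prefactor of $Z$, which we have not determined, must be important there.

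In summary, we have extended the half-filling pseudogap to a closed-form scaling law, Eqs. (9) and (13), for the Jain states that approach half filling. The HPH result is its high-energy limit. At lower energies the tunneling electron forms a compact bound state, whose energy vanishes as the square root of the activation gap and whose weight is $\exp(-2.06\sqrt{\omega_0/\omega_c})$ to exponential accuracy.

---

[1] R. C. Ashoori et al., Phys. Rev. Lett. **64**, 681 (1990); J. P. Eisenstein, L. N. Pfeiffer, and K. W. West, Phys. Rev. Lett. **69**, 3804 (1992).

[2] J. M. Park et al., arXiv:2606.25024.

[3] S. He, P. M. Platzman, and B. I. Halperin, Phys. Rev. Lett. **71**, 777 (1993).

[4] J. K. Jain, Phys. Rev. Lett. **63**, 199 (1989); B. I. Halperin, P. A. Lee, and N. Read, Phys. Rev. B **47**, 7312 (1993).

[5] Y. B. Kim and X.-G. Wen, Phys. Rev. B **50**, 8078 (1994); cond-mat/9401032.

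[6] L. S. Levitov and A. V. Shytov, JETP Lett. **66**, 214 (1997); D. Chowdhury, B. Skinner, and P. A. Lee, arXiv:1709.06091 and arXiv:1712.02357.

[7] J. K. Jain and M. R. Peterson, Phys. Rev. Lett. **94**, 186808 (2005); M. Gattu, G. J. Sreejith, and J. K. Jain, arXiv:2312.07114; S. Pu et al., arXiv:2312.06779.

[8] T. Wang and M. P. Zaletel, arXiv:2604.09798.

[9] *Dynamical properties of a two-dimensional electron gas in a magnetic field within the composite fermion model*, cond-mat/9806149.

[10] A. Stern and B. I. Halperin, Phys. Rev. B **52**, 5890 (1995), Eqs. (2) and (3).

[11] K. D. Schotte and U. Schotte, Phys. Rev. **182**, 479 (1969); S.-S. Lee, Phys. Rev. B **78**, 085129 (2008).

[12] I. L. Aleiner, H. U. Baranger, and L. I. Glazman, Phys. Rev. Lett. **74**, 3435 (1995); *Tunneling in a bosonized Fermi liquid*, cond-mat/9510006; *Coadjoint-orbit bosonization of a Fermi surface in a weak magnetic field*, arXiv:2408.06409.

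[13] S. H. Simon and B. I. Halperin, Phys. Rev. B **48**, 17368 (1993); S. Golkar, D. X. Nguyen, M. M. Roberts, and D. T. Son, Phys. Rev. Lett. **117**, 216403 (2016).

[14] Y. B. Kim, P. A. Lee, and X.-G. Wen, Phys. Rev. B **52**, 17275 (1995).
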